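\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\title[A variational proof of selflessness]{A variational proof of selflessness for W$^*$-probability spaces with trivial bicentralizer}
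\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houdayer and Marrakchi proved that a diffuse separable W$^*$-probability space is selfless exactly when its bicentralizer is trivial. We give a direct proof, in which the free independence theorems of Popa and Houdayer--Isono are consequences rather than ingredients. A free Haar unitary is obtained by minimizing a sum of squared moments and applying the second derivative test.
\end{abstract}

\maketitle

\section{Introduction}

Selflessness originates in Robert's work \cite{Ro23} on C$^*$-probability spaces. It asks that the ultrapower of an algebra have room for a second copy of that algebra, in free position with respect to the constant sequences. Houdayer--Marrakchi \cite{HM25} carried the notion over to von Neumann algebras and characterized it in terms of Connes' bicentralizer. The purpose of this note is to give a simpler proof of their theorem.

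We keep the terminology of \cite{GH21, HM25}. A von Neumann algebra $M$ together with a faithful normal state $\varphi$ is called a W$^*$-\emph{probability space}, and it is \emph{separable} when $M_*$ is. We write $M_\varphi$ for the centralizer and $\|x\|_\varphi = \varphi(x^*x)^{1/2}$. The notation $(M,\varphi) \subset (N,\psi)$ means that $\psi|_M = \varphi$ and that $M$ is the range of a $\psi$-preserving normal conditional expectation on $N$. Such an inclusion is \emph{existentially closed} when, for some nonprincipal ultrafilter $\cU$, the diagonal embedding of $M$ into the Ocneanu ultrapower extends to an inclusion $(N,\psi) \subset (M^\cU, \varphi^\cU)$. One calls $(M,\varphi)$ \emph{selfless} when it is existentially closed in $(M,\varphi) * (M,\varphi)$. Here and below, $M$ sits in a free product as its first factor.

For $\delta > 0$, put
$$G_\delta = \{v \in \sU(M) : \|v\varphi - \varphi v\| < \delta\}.$$
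The \emph{bicentralizer} (see \cite{Ha85}) is
$$\rB(M,\varphi) = \Big\{x \in M : \lim_{\delta \to 0}\, \sup_{v \in G_\delta} \|vx - xv\|_\varphi = 0\Big\}.$$

\begin{letterthm}[{\cite[Theorem A]{HM25}}]\label{thm}
For a diffuse separable $\mathrm W^*$-probability space $(M,\varphi)$, each of the following conditions implies the others.
\begin{enumerate}[{\rm (i)}]
\item $(M,\varphi)$ is selfless.
\item There is a $\mathrm W^*$-probability space $(N,\psi)$ with $N \neq \C1$ such that $(M,\varphi)$ is existentially closed in $(M,\varphi) * (N,\psi)$.
\item $(M,\varphi)$ is existentially closed in $(M,\varphi) * (\rL(\Z), \tau_\Z)$, with $\tau_\Z$ the group trace.
\item $\rB(M,\varphi) = \C1$.
\end{enumerate}
\end{letterthm}

The difficulty is to produce freeness from (iv). Popa \cite{Po95} did this for type ${\rm II_1}$ factors, using his local quantization principle and an incremental patching of partial isometries. Houdayer--Isono \cite{HI14} adapted the method to states with $(M_\varphi)' \cap M = \C1$, at the cost of further estimates on modular spectral subspaces. The proof in \cite{HM25} quotes these two theorems. It reduces to them type by type, through Okayasu's result \cite{Ok21}, Haagerup's construction of a state with irreducible centralizer \cite[Theorem 3.1]{Ha85}, Connes--St{\o}rmer transitivity and an iterated ultrapower. Later work rests on the same foundation: Isono \cite{Is25} applies \cite{HI14} directly to the centralizer of the ultrapower, and Ando--Goldbring \cite{AG26} derive the nonseparable case from the separable one.

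We replace this chain, including \cite{Po95, HI14}, by one computation. For a unitary $u$ in the centralizer of $\varphi^\cU$, let $F(u)$ be a weighted sum of the squared moduli of the moments that would vanish if $u$ were a Haar unitary free from $M$. The function $F$ attains its minimum. On the other hand, Dixmier averaging provides random directions $h$ for which the mean second derivative of $t \mapsto F(e^{\ri th}u)$ at $0$ is, in the limit, at most $-F(u)$. So the minimum is zero. This argument is the same in all types, and it only requires weak convergence of the averages, so that the absence of a trace costs nothing. We also go straight from (ii) to (iv), with no iterated free products or ultrapowers.

Several ingredients are borrowed. Step 1 below is known (see \cite[Proposition 1.3]{Ha85}, \cite[Proposition 3.3]{HI15} and \cite[Proposition 3.3]{AHHM18}), and we include its proof. Bounding errors by moments of shorter words, and removing first order terms with weakly null unitaries, are ideas already present in Popa's argument. Formula \eqref{eq:limit} has the form of the moment equation for Biane's free unitary Brownian motion \cite{Bi97}, which drives Voiculescu's liberation process \cite{Vo99}. Small unitary perturbations are used in \cite{HIo23, Da26} to correct moments, but at first order and starting from an almost independent position. We have not found the minimization argument in the literature.

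The inclusion $\rB(M,\varphi) \subset (M_\varphi)' \cap M$ is clear from the definition, so the earlier results now follow from Theorem \ref{thm}.

\begin{lettercor}[\cite{Po95, HI14}]
A diffuse separable $\mathrm W^*$-probability space with $(M_\varphi)' \cap M = \C1$ is selfless. This applies to every separable type ${\rm II_1}$ factor with its trace.
\end{lettercor}

Connes' bicentralizer problem asks whether (iv) holds for all type ${\rm III_1}$ factors. Its recent solutions (see \cite{HM26, Op26, Zh26}) play no role here.

\section{Proof of Theorem \ref{thm}}

Given an ultrafilter $\cU$, we write
$$P = M^\cU, \qquad \omega = \varphi^\cU, \qquad Q = P_\omega.$$
Every unitary of $P$ is the exponential of a skew-adjoint element, and hence is represented by a family of unitaries of $M$. We use the following standard facts.
\begin{enumerate}[{\rm (a)}]
\item A bounded family $(v_n)$ in $M$ with $\lim_\cU \|v_n\varphi - \varphi v_n\| = 0$ defines an element of $Q$. For every $v = (v_n)^\cU \in P$, one has $\|v\omega - \omega v\| = \lim_\cU \|v_n \varphi - \varphi v_n\|$. See \cite[Lemma 4.36]{AH12}, and \cite[Section 2.2]{AG26} for arbitrary index sets.

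\item A von Neumann subalgebra of $P$ is the range of an $\omega$-preserving normal conditional expectation if and only if it is globally invariant under the modular group $\sigma^\omega$ \cite[Theorem IX.4.2]{Ta03}.

\item If $N \neq \C1$ has a faithful normal state with trivial centralizer, then $N$ is a type ${\rm III_1}$ factor \cite[Lemma 5.3]{AH12}. On a separable type ${\rm III_1}$ factor, every faithful normal state is a norm limit of unitary conjugates of any other one \cite[Theorem 4]{CS76}.
\end{enumerate}
Fact (c), which is also used in \cite{HM25}, enters only in one case of $(\rm ii) \Rightarrow (\rm iv)$.

\begin{proof}
$(\rm i) \Rightarrow (\rm ii)$ and $(\rm iii) \Rightarrow (\rm ii)$ hold because $M \neq \C1$ and $\rL(\Z) \neq \C1$.

\medskip

$(\rm ii) \Rightarrow (\rm iv)$ For a suitable $\cU$, we have $(N,\psi) \subset (P,\omega)$ with $N$ free from $M$. By (b), we can replace $N$ with the algebra generated by the modular orbit of one nonscalar element, and so assume that it is separable. We claim that there is $\kappa > 0$ such that, for each $\delta > 0$, some $v \in \sU(N)$ satisfies
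\begin{equation}\label{eq:v}
\|v\psi - \psi v\| < \delta \quad \text{and} \quad \|v - \psi(v)1\|_\psi \geq \kappa.
\end{equation}
If $N_\psi \neq \C1$, a fixed nonscalar unitary of $N_\psi$ will do. Otherwise, take nonzero projections $p, q \in N$ with $p + q = 1$. The unitary $v = p - q$ centralizes the faithful normal state
$$\theta = \frac{\psi(p \cdot p)}{2\psi(p)} + \frac{\psi(q \cdot q)}{2\psi(q)},$$
and $\theta(v) = 0$. By (c), after conjugating $v$ and $\theta$ by the same unitary, we have $\|\theta - \psi\| < \frac12\min(\delta, 1)$. This gives \eqref{eq:v} with $\kappa = \frac12$.

Let $x \in \rB(M,\varphi)$ with $\varphi(x) = 0$, and let $\varepsilon > 0$. Choose $\delta$ such that $\|ux - xu\|_\varphi \leq \varepsilon$ for all $u \in G_\delta$, and take $v$ as in \eqref{eq:v}. Since there is an $\omega$-preserving expectation onto $N$, we have $\|v\omega - \omega v\| < \delta$. By (a), $v$ is represented by unitaries in $G_\delta$, whence $\|vx - xv\|_\omega \leq \varepsilon$. Put $y = v - \psi(v)1$. By freeness, $yx$ is orthogonal to $xy$ and $\|yx\|_\omega = \|y\|_\psi \|x\|_\varphi$. Therefore
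$$\kappa \|x\|_\varphi \leq \|yx\|_\omega \leq \|yx - xy\|_\omega = \|vx - xv\|_\omega \leq \varepsilon.$$
As $\varepsilon$ is arbitrary, $x = 0$, and (iv) follows.

\medskip

$(\rm iv) \Rightarrow (\rm i)$ and $(\rm iii)$ Fix any nonprincipal ultrafilter $\cU$ on $\N$. We will find a Haar unitary in $Q$ that is free from $M$.

\step{1}{We have $Q' \cap P = \C1$, and $Q$ is a type ${\rm II_1}$ factor.}

We first show, by Haagerup's convexity argument, that
\begin{equation}\label{eq:haagerup}
\|x - \varphi(x)1\|_\varphi \leq \sup_{v \in G_\delta} \|x - vxv^*\|_\varphi \qquad (x \in M,\ \delta > 0).
\end{equation}
Let $K_\delta$ be the $\sigma$-weakly closed convex hull of $\{vxv^* : v \in G_\delta\}$. The norm $\|\cdot\|_\varphi$ is $\sigma$-weakly lower semicontinuous, so it has a minimum $d_\delta$ on $K_\delta$. As $\delta \to 0$, these minima increase to a limit $d$, and the minimizers have a $\sigma$-weak cluster point $b \in \bigcap_\delta K_\delta$ with $\|b\|_\varphi \leq d$. For $v \in G_\delta$, we have $\frac12(b + v^*bv) \in K_{2\delta}$ and $\|v^*bv\|_\varphi^2 \leq d^2 + \delta\|b\|^2$. The parallelogram law gives
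$$\|vb - bv\|_\varphi^2 = \|b - v^*bv\|_\varphi^2 \leq 4d^2 + 2\delta\|b\|^2 - 4d_{2\delta}^2.$$
The right hand side tends to $0$, so $b \in \rB(M,\varphi) = \C1$. Since $b \in K_\delta$, we also have $|\varphi(b) - \varphi(x)| \leq \delta\|x\|$ for all $\delta$. Thus $\varphi(x)1 = b$ lies in every $K_\delta$, which implies \eqref{eq:haagerup}.

Now let $x = (x_n)^\cU \in Q' \cap P$. By \eqref{eq:haagerup}, there are $v_n \in G_{1/n}$ with
$$\|x_n - \varphi(x_n)1\|_\varphi \leq \|x_n - v_nx_nv_n^*\|_\varphi + 1/n.$$
By (a), $(v_n)^\cU$ belongs to $Q$. It therefore commutes with $x$, and we get $x = \omega(x)1$. In particular, $Q$ is a factor with faithful normal trace $\omega|_Q$. If it were a matrix algebra, then $P \cong Q \otimes (Q' \cap P)$ would be finite dimensional, whereas $M$ is diffuse.

\step{2}{There is a net $(h_\alpha)$ of random self-adjoint elements of $Q$, each taking finitely many values and bounded in norm by $2$, such that for all $a, b, x \in P$,}
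\begin{equation}\label{eq:noise}
\E\, |\omega(a h_\alpha b)|^2 \to 0 \quad \text{and} \quad \E\, \omega(a h_\alpha x h_\alpha b) \to \omega(x)\,\omega(ab).
\end{equation}

Let $S \subset P$ be finite and let $\varepsilon > 0$. Consider the closed convex hull of the tuples $(vxv^*)_{x \in S}$, $v \in \sU(Q)$, in the Hilbert space $\rL^2(P,\omega)^{\oplus S}$. It consists of tuples from $P$, because closed balls of $P$ are $\|\cdot\|_\omega$-complete. The group $\sU(Q)$ acts on it by conjugation, preserving the norm, and so fixes its unique point of least norm. By Step 1, the entries of this point are scalars, and applying $\omega$ shows that they are the $\omega(x)$. Reading a convex combination as an expectation, we obtain a finitely valued random unitary $v_1 \in \sU(Q)$ such that
$$\|\E(v_1 x v_1^*) - \omega(x)1\|_\omega < \varepsilon \qquad (x \in S).$$

Let $v_2$ be an independent copy of $v_1$, let $r \in Q$ be a Haar unitary, and put $g = v_2^* r^\ell v_1$ with $\ell \in \N$. Averaging first over $v_1$, and using that $\Ad(v_2^* r^\ell)$ preserves $\|\cdot\|_\omega$, we see that $g$ satisfies the same estimate as $v_1$. So does $g^* = v_1^* r^{-\ell} v_2$. Let $h$ be $(g + g^*)/\sqrt2$ or $\ri(g - g^*)/\sqrt2$, according to an independent fair coin. Then $\E(hxh) = \frac12\E(gxg^* + g^*xg)$, and hence
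$$\|\E(hxh) - \omega(x)1\|_\omega < \varepsilon \qquad (x \in S).$$
Since $r^{\pm\ell} \to 0$ $\sigma$-weakly and $v_1, v_2$ take finitely many values, we can fix $\ell$ so that every value of $h$ satisfies $|\omega(ahb)| < \varepsilon$ for all $a, b \in S$. Index these elements $h$ by $\alpha = (S,\varepsilon)$. On bounded sets, convergence for $\|\cdot\|_\omega$ implies $\sigma$-weak convergence, so \eqref{eq:noise} holds.

\step{3}{Definition of $F$ and existence of a minimizer.}

Choose a countable $\sigma$-weakly dense subset $X$ of $\{x \in M : \|x\| \leq 1,\ \varphi(x) = 0\}$, and consider words in the alphabet $X \sqcup \{\su, \su^*\}$. Call a nonempty word \emph{reduced} if it contains neither $\su\su^*$, nor $\su^*\su$, nor two adjacent letters from $X$. A \emph{subword} is a nonempty block of consecutive letters, so subwords of reduced words are reduced. From now on, $w$ runs over the countable set of reduced words, and $|w|$ denotes its length. Substituting a unitary $u \in P$ for $\su$ gives a contraction $w(u) \in P$.

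Pick numbers $\lambda_w > 0$ with $\sum_w |w|^2 \lambda_w \leq \frac12$. Let $c_w$ be the product of the $\lambda_{w'}$ over the set of all subwords $w'$ of $w$, including $w$ itself. Then $0 < c_w \leq \lambda_w < 1$ and
\begin{equation}\label{eq:weights}
c_w \leq \lambda_w c_{w'} \quad \text{for every proper subword } w' \text{ of } w.
\end{equation}
Define
$$F(u) = \sum_w c_w^2\, |\omega(w(u))|^2 \qquad (u \in \sU(P)).$$
The series converges uniformly, so $F(u) = \lim_\cU F(u_n)$ whenever $u = (u_n)^\cU$ with $u_n \in \sU(M)$.

Let $\mu$ be the infimum of $F$ on $\sU(Q)$. For each $k \geq 1$, take a unitary of $Q$ at which $F < \mu + 1/k$, and represent it by a sequence of unitaries. By (a), some term $v_k$ of that sequence satisfies $v_k \in G_{1/k}$ and $F(v_k) < \mu + 1/k$. Then $u = (v_k)^\cU$ lies in $\sU(Q)$ and $F(u) = \mu$. We fix this $u$ and write $m_w = \omega(w(u))$.

\step{4}{We have $F(u) = 0$.}

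For $h = h^* \in Q$ with $\|h\| \leq 2$, put $f_w(t) = \omega(w(e^{\ri th}u))$. By the product rule, $|f_w| \leq 1$, $|f_w'| \leq 2|w|$ and $|f_w''| \leq 4|w|^2$. So $F(e^{\ri th}u)$ can be differentiated twice term by term. It is minimal at $t = 0$, whence
\begin{equation}\label{eq:test}
0 \leq \sum_w c_w^2 \Big( |f_w'(0)|^2 + \operatorname{Re}\big(\overline{m_w}\, f_w''(0)\big) \Big).
\end{equation}

Fix $w$, and let $n = n_w$ be the number of its letters equal to $\su$ or $\su^*$. Replacing $u$ with $e^{\ri th}u$ inserts $e^{\ri th}$ just before each $\su$ and $e^{-\ri th}$ just after each $\su^*$. These $n$ places are distinct, because $w$ does not contain $\su^*\su$. Thus
$$w(e^{\ri th}u) = z_0\, e^{\ri s_1 th}\, z_1 \cdots z_{n-1}\, e^{\ri s_n th}\, z_n,$$
where $s_j = \pm1$ and $z_0, \dots, z_n$ are the values at $u$ of consecutive blocks of $w$, of which only the first and the last may be empty. Differentiating, we get
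\begin{align*}
f_w'(0) &= \ri \sum_{j=1}^n s_j\, \omega(z_0 \cdots z_{j-1}\, h\, z_j \cdots z_n), \\
f_w''(0) &= -\sum_{j=1}^n \omega(z_0 \cdots z_{j-1}\, h^2\, z_j \cdots z_n) \\
&\qquad - 2\sum_{1 \leq j < k \leq n} s_js_k\, \omega(z_0 \cdots z_{j-1}\, h\, z_j \cdots z_{k-1}\, h\, z_k \cdots z_n).
\end{align*}
Take $h = h_\alpha$. By \eqref{eq:noise},
\begin{equation}\label{eq:limit}
\E\,|f_w'(0)|^2 \to 0 \quad \text{and} \quad \E\, f_w''(0) \to -n_w m_w + R_w,
\end{equation}
where
$$R_w = -2\sum_{1 \leq j < k \leq n} s_js_k\, \omega(z_j \cdots z_{k-1})\, \omega(z_0 \cdots z_{j-1} z_k \cdots z_n).$$

Each factor $\omega(z_j \cdots z_{k-1})$ equals $m_{w'}$ for some \emph{proper} subword $w'$ of $w$. Indeed, $z_j \cdots z_{k-1}$ is the value of a subword. If that subword is all of $w$, there are insertions at both ends, so that $w = \su w' \su^*$. Here $w'$ is nonempty because $w$ is reduced, and $m_w = m_{w'}$ because $u$ centralizes $\omega$.

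By \eqref{eq:weights}, every proper subword satisfies $c_w|m_{w'}| \leq \lambda_w c_{w'}|m_{w'}| \leq \lambda_w F(u)^{1/2}$. Since the $z_j$ are contractions, it follows that $c_w|R_w| \leq |w|^2\lambda_w F(u)^{1/2}$. We also have $c_w|m_w| \leq F(u)^{1/2}$, and so
$$\sum_w c_w^2\, |m_w|\, |R_w| \leq \sum_w |w|^2\lambda_w\, F(u) \leq \tfrac12 F(u).$$

Now take expectations in \eqref{eq:test} and pass to the limit in $\alpha$. This can be done term by term, since the terms are dominated by the summable family $8|w|^2c_w^2$. Note that $n_w \geq 1$ unless $w$ is a single letter from $X$, in which case $m_w = 0$. We obtain
$$0 \leq -\sum_w n_w c_w^2\, |m_w|^2 + \sum_w c_w^2\, |m_w|\, |R_w| \leq -F(u) + \tfrac12F(u).$$
Hence $F(u) = 0$.

\step{5}{Conclusion.}

We have shown that $\omega(w(u)) = 0$ for every reduced word $w$. This expression is linear and $\sigma$-weakly continuous in each letter separately. So $\omega$ vanishes on every alternating product of elements of $\ker\varphi$ and nonzero powers of $u$. This says that $u$ is a Haar unitary and that $\{u\}''$ is free from $M$. It also says that $uMu^*$ is free from $M$.

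Let $N$ be either $\{u\}''$ or $uMu^*$. Since $u \in Q$, the space $(N,\omega|_N)$ is isomorphic to $(\rL(\Z),\tau_\Z)$ or to $(M,\varphi)$ respectively. By freeness and faithfulness of $\omega$, the algebra $M \vee N$ with the state $\omega$ is the free product $(M,\varphi) * (N,\omega|_N)$, with the diagonal copy of $M$ as first factor. Finally, $\sigma^\omega$ fixes $u$ and leaves $M$ globally invariant. By (b), we get
$$(M,\varphi) \subset (M,\varphi) * (N,\omega|_N) \subset (M^\cU,\varphi^\cU).$$
The two choices of $N$ give (iii) and (i).
\end{proof}

\begin{remark}
The same argument yields \cite[Theorem A]{HI14} in full. Let $M$ be diffuse, let $Q_0 \subset M_\varphi$ be a von Neumann subalgebra with $Q_0' \cap M = \C1$, and let $A \subset M^\cU$ be a separable von Neumann subalgebra. The first paragraph of Step 2, applied to $Q_0 \subset M$, gives \eqref{eq:haagerup} with $\sU(Q_0)$ in place of $G_\delta$. So Steps 1 and 2 hold for $Q = Q_0^\cU$. In Step 3, take $X$ dense in the unit ball of $A \cap \ker\omega$, and represent each letter by a sequence of contractions. Then $F((u_n)^\cU) = \lim_\cU F_n(u_n)$, where $F_n$ is defined with the $n$th terms of these sequences. Choosing $u_n \in \sU(Q_0)$ that minimizes $F_n$ up to $1/n$ gives a minimizer of $F$ on $\sU(Q)$. By Step 4, it is a Haar unitary in $Q_0^\cU$ that is free from $A$. No modular invariance of $A$ is needed.
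\end{remark}

\end{document}
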